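\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\Cs{\widehat{\mathbb{C}}}
\def\Y{{\mathcal Y}}\def\LL{{\mathcal L}}\def\K{{\mathcal K}}
\def\Proof{\noindent{\sc Proof.~}}
\def\Ende{\quad{\sf q.e.d.}\medskip}

\title{A Short Proof That the Yosida Class Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\begin{quote}{\sc Abstract.} Suppose that the functions
$h^{-\alpha}f(h+h^{-\beta}z)$, where $\alpha\in\R$ and $\beta>-1$,
form a normal family with no constant limit as $h\to\infty$.
Steinmetz proved that every limit is then a Yosida function. His
proof rests on a study of the zeros and poles of $f$. We replace
this study by one identity, which shows that the compact set of
limit functions is invariant under translations. The basic facts on
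the value distribution of $f$ are obtained afterwards.\end{quote}

\medskip\noindent{\sc Keywords.} Yosida function, normal family,
re-scaling, limit set, value distribution

\medskip\noindent{\sc 2020 MSC.} 30D45, 30D35, 30D30}

\section{Introduction}\label{S1}

\noindent{\sc Yosida functions.} A transcendental meromorphic
function $F$ on $\C$ belongs to the class $A_0$ of
Yosida~\cite{Yo} if its translates $F(z+a)$, $a\in\C$, form a normal
family, and no sequence $F(z+a_n)$ with $a_n\to\infty$ tends to a
constant. Non-constant elliptic functions are the standard
examples. Throughout, $\infty$ counts as a constant, and convergence
is locally uniform with respect to the chordal metric $\chi$. This
convergence is metrisable, and a family is normal if and only if
its closure is compact.

\medskip\noindent{\sc Re-scaling.} Motivated by the Painlev\'e
transcendents, Steinmetz~\cite{St1} considered, in place of the
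translates of $f$, the functions
\begin{equation}\label{family}
f_h(z)=h^{-\alpha}f(h+h^{-\beta}z)\qquad(|h|\ge1).
\end{equation}
For solutions of $w''=z+6w^2$, for instance, the appropriate
exponents are $\alpha=\frac12$ and $\beta=\frac14$.

\medskip\noindent{\sc Definition.} Let $\alpha\in\R$ and
$\beta>-1$, and let $f$ be transcendental and meromorphic on $\C$.
We write $\LL$ for the set of {\it limit functions}, that is, of
limits of convergent sequences $(f_{h_n})$ with $h_n\to\infty$.
Following \cite{St1}, $f\in\Y_{\alpha,\beta}$ means that the family
(\ref{family}) is normal on $\C$ and that $\LL$ contains no
constant. Thus $\Y_{0,0}=A_0$.

We admit all determinations of $h^{-\alpha}$ and $h^{-\beta}$.
Fixing one for each $h$ gives the same class, since a change of
determination turns $f_h(z)$ into $uf_h(vz)$, with $u$ and $v$ on
the compact unit circle.

\medskip\noindent{\sc Remarks and Earlier Work.}
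\begin{itemize}
\item The universality theorem \cite[Theorem 8]{St1} says that
$\LL\subset A_0$ for every $f\in\Y_{\alpha,\beta}$. The proof there
bounds the spherical derivatives of the limit functions, separates
the zeros of $f$ from its poles, estimates $f$ away from both, and
finds a zero and a pole in every large re-scaled disc
(Theorems 4, 5, 7 and Corollary 1 of \cite{St1}). The information on
zeros and poles is then carried through two passages to the limit.
The proof in Section \ref{S2} needs none of these steps.

\item The theorem is quoted without a new proof in \cite{St3,St4},
and we know of no proof other than that of \cite{St1}. We have not
been able to consult the monograph \cite{St5}.

\item For $\alpha=\beta=0$ the theorem says that limits of
translates of a Yosida function are Yosida functions. This was
noted by Eremenko \cite[\S4]{Er} and Favorov \cite[\S1]{Fa}.

\item That moving $h_n$ by $O(|h_n|^{-\beta})$ translates the limit
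function was observed by Steinmetz himself for Painlev\'e
transcendents; see the proofs of \cite[Lemma 1]{St2} and
\cite[Proposition 3.1]{St3}. There it serves to study the cluster
set of a first integral. Compact invariant limit sets are familiar
from topological dynamics and from Azarin's theory of subharmonic
functions \cite{Az}. Our contribution is to point out that
compactness and invariance alone give universality.

\item Sections \ref{S3} and \ref{S4} are not needed for the main
theorem. The former recovers results of \cite{St1} on value
distribution, and the latter treats the excluded exponent
$\beta=-1$.
\end{itemize}

\section{Limit Functions}\label{S2}

\begin{thm}\label{THM1}{\sc [Universality]} Let $\alpha\in\R$,
$\beta>-1$ and $f\in\Y_{\alpha,\beta}$. Then $\LL$ is compact and
invariant under translations, and every $F\in\LL$ belongs to
$A_0$.\end{thm}

\Proof By normality,
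$\LL=\bigcap_{r\ge1}\overline{\{f_h:|h|\ge r\}}$ is compact.

Let $F=\lim f_{h_n}\in\LL$ and $a\in\C$, and write
$$k_n=h_n+ah_n^{-\beta}=t_nh_n.$$
Since $\beta>-1$, we have $t_n\to1$, and so $k_n\to\infty$. For
large $n$ take the principal powers of $t_n$, and the determinations
$k_n^{-\alpha}=t_n^{-\alpha}h_n^{-\alpha}$ and
$k_n^{-\beta}=t_n^{-\beta}h_n^{-\beta}$. Then (\ref{family}) gives
\begin{equation}\label{shift}
f_{k_n}(z)=t_n^{-\alpha}f_{h_n}(a+t_n^{-\beta}z)
\longrightarrow F(a+z).
\end{equation}
The convergence is locally uniform, because $f_{h_n}\to F$
uniformly on each disc, $F$ is uniformly continuous there, and
$\chi(sw,w)\to0$ as $s\to1$, uniformly for $w\in\Cs$.

Thus all translates of $F$ lie in the compact set $\LL$, which
contains no constant. Hence they form a normal family without
constant limits. Finally, $F$ is not rational, since otherwise
$F(z+n)$ would tend to the constant $F(\infty)$.\Ende

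\section{Value Distribution}\label{S3}

Let $f\in\Y_{\alpha,\beta}$ with $\beta>-1$. We use the notation of
Nevanlinna theory \cite{Ha} and count $c$-points with multiplicity.
We write $\phi\asymp\psi$ if $\phi/\psi$ eventually lies between
two positive constants.

Hurwitz' theorem will be applied in the following form. If
$F_n\to F$ with $F$ non-constant, $c_n\to c$ in $\Cs$, and $F\ne c$
on $|z|=\rho$, then for large $n$ the function $F_n$ has as many
$c_n$-points in $|z|<\rho$ as $F$ has $c$-points.

\begin{cor}\label{COR1}There are $R$, $M$ and $r_0$ such that for
$|h|\ge r_0$ the function $f_h$ takes each value of $\Cs$ at least
once and at most $M$ times in $|z|<R$.\end{cor}

\Proof Let $F\in\LL$, and let $\K$ be the closure of the set of its
translates. By Theorem \ref{THM1}, $\K$ is a compact, translation
invariant set of non-constant functions. So
$$\{G(0):G\in\K\}=\bigcup_{G\in\K}G(\C)$$
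is both compact and open, and therefore equals $\Cs$. By Hurwitz'
theorem, each value is taken by a translate of $F$, hence by $F$.

If no $R$ and $r_0$ gave the lower bound, there would be
$h_n\to\infty$ and $c_n\in\Cs$ with $f_{h_n}\ne c_n$ in $|z|<n$.
Along a subsequence $f_{h_n}\to F\in\LL$ and $c_n\to c$, and $F$
would omit $c$, a contradiction. Now fix $R$. If no $M$ and $r_0$
gave the upper bound, we would likewise find $f_{h_n}\to F\in\LL$
and $c_n\to c$ such that $f_{h_n}$ has at least $n$ $c_n$-points in
$|z|<R$. This contradicts Hurwitz' theorem on a slightly larger
disc.\Ende

\noindent{\sc Remark.} Compare \cite[Theorem 7]{St1} and the remark
following it. The proof of that theorem applies
\cite[Corollary 1]{St1} to a limit function, which at that stage is
not yet known to lie in a Yosida class. The step can be justified
by Liouville's theorem, as in \cite[\S1]{Fa}. In the present order
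the question does not arise.

\begin{thm}\label{THM2}For every $c\in\Cs$ we have
$n(r,c)\asymp r^{2\beta+2}$.\end{thm}

\Proof Enlarge $r_0\ge1$ so that $Rr_0^{-\beta-1}\le\frac12$. For
$|h|\ge r_0$ let $\nu(h)$ be the number of $c$-points $q$ of $f$
with $|q-h|<R|h|^{-\beta}$. These correspond to the
$h^{-\alpha}c$-points of $f_h$ in $|z|<R$, so $1\le\nu(h)\le M$. If
$\mu$ is the measure with density $|h|^{2\beta}$ on $|h|\ge r_0$,
it follows that
$$r^{2\beta+2}\asymp\int_{|h|<r}\nu\,d\mu
=\sum_{f(q)=c}\mu\big(E_q\cap\{|h|<r\}\big),$$
where $E_q=\{h:|h|\ge r_0,\ |q-h|<R|h|^{-\beta}\}$.

On $E_q$ we have $|q|/2<|h|<2|q|$. Hence $E_q$ lies in a disc of
radius $O(|q|^{-\beta})$, and $\mu(E_q)$ is bounded above. For
large $|q|$ the set $E_q$ contains the disc
$|h-q|<\frac12R|q|^{-\beta}$, so $\mu(E_q)\asymp1$. The sum
therefore lies between $C^{-1}n(r/2,c)-C$ and $Cn(2r,c)$ for some
constant $C$, which proves the assertion.\Ende

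\begin{thm}\label{THM3}For $(g,\gamma)=(f,\alpha)$ and for
$(g,\gamma)=(f',\alpha+\beta)$ we have
\begin{equation}\label{mean}
\int_0^{2\pi}\big|\log|r^{-\gamma}g(re^{i\theta})|\big|\,d\theta=O(1)
\qquad(r\to\infty).
\end{equation}
In particular, $m(r,g)=\max\{\gamma,0\}\log r+O(1)$ and
$m(r,1/g)=\max\{-\gamma,0\}\log r+O(1)$, and
$$T(r,f)\sim N(r,f)\sim N(r,1/f)\asymp r^{2\beta+2}.$$\end{thm}

\Proof Write $g_h$ for $f_h$ or $(f_h)'$, respectively. For $|h|=r$
the substitution $he^{i\theta}=h+h^{-\beta}z$ maps the interval
$|\theta|\le r^{-\beta-1}$ onto an arc $\Gamma_h$ of length $2$ with
midpoint $0$, on a circle of radius $r^{\beta+1}\ge1$. Here
$d\theta=r^{-\beta-1}|dz|$, and $O(r^{\beta+1})$ intervals of this
length cover $[0,2\pi]$. So (\ref{mean}) follows if
\begin{equation}\label{arc}
\int_{\Gamma_h}\big|\log|g_h(z)|\big|\,|dz|=O(1)\qquad(h\to\infty).
\end{equation}
By normality it suffices to check this along sequences with
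$f_{h_n}\to F\in\LL$.

Choose $\rho\in(1,2)$ such that $F$ and $F'$ have no zeros or poles
on $|z|=\rho$. Near this circle $g_{h_n}$ tends uniformly to $F$ or
$F'$. The number of poles of $f_{h_n}$ in $|z|<\rho$ is bounded by
Hurwitz' theorem, and its derivative has at most twice as many. By
the argument principle, the number of zeros of $g_{h_n}$ there is
bounded too. For large $n$ we thus have
$$\log|g_{h_n}(z)|=u_n(z)+\sum_j\pm\log|z-a_{n,j}|
\qquad(|z|\le\rho),$$
where $u_n$ is harmonic and the $a_{n,j}$ are these boundedly many
zeros and poles. They stay away from $|z|=\rho$, so the $u_n$ are
uniformly bounded on that circle, and hence inside it.

Now parametrise $\Gamma_h$ by arc length $s$. If $|a|<2$ and
$z(s_0)$ is a point of $\Gamma_h$ nearest to $a$, then
$$3\ge|z(s)-a|\ge\tfrac12|z(s)-z(s_0)|\ge|s-s_0|/\pi.$$
So $\int_{\Gamma_h}\big|\log|z-a|\big|\,|dz|$ is at most an absolute
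constant. This proves (\ref{arc}), hence (\ref{mean}) and the
formulae for $m$. The last assertion follows from Theorem
\ref{THM2} and the First Main Theorem.\Ende

\noindent{\sc Remark.} Theorems \ref{THM2} and \ref{THM3} contain
Theorems 9, 10, 11 and 15 of \cite{St1}, where the proximity
functions are estimated by $O(\log r)$. For $A_0$, bounded proximity
functions are due to Eremenko \cite[Theorem 4.3]{Er}; see also
\cite[\S1]{Fa}. The reduction to short arcs is taken from
\cite[Proposition 4.4]{Er}, where the idea is credited to Yosida.

\section{The Case $\beta=-1$}\label{S4}

The class $\Y_{\alpha,-1}$ is defined as before, except that
normality and convergence refer to $\C\setminus\{-1\}$. The limit
functions are then defined only on this punctured plane, and we
lift them to $\C$ by setting
$$F^*(z)=e^{-\alpha z}F(e^z-1).$$
For $\alpha=0$ the exponential substitution is used in
\cite[\S\S3--4]{Er}.

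\begin{thm}\label{THM4}Let $f\in\Y_{\alpha,-1}$. If $\alpha$ is a
non-zero integer, assume also that no limit function has the form
$c(1+z)^\alpha$. Then $F^*\in A_0$ for every $F\in\LL$.\end{thm}

\Proof The map $F\mapsto F^*$ is continuous, so the image $\LL^*$
of the compact set $\LL$ is compact. Since
$f_h^*(z)=e^{-\alpha z}h^{-\alpha}f(he^z)$, the determination
$(e^ah)^{-\alpha}=e^{-\alpha a}h^{-\alpha}$ gives
$$f^*_{e^ah}(z)=f^*_h(z+a).$$
Hence $\LL^*$ is invariant under translations.

Suppose that $F^*\equiv c$ for some $F\in\LL$. As $F$ is
non-constant, we have $c\ne0,\infty$ and $\alpha\ne0$. The function
$ce^{\alpha z}=F(e^z-1)$ has period $2\pi i$, so $\alpha$ is an
integer and $F(z)=c(1+z)^\alpha$, which was excluded. Thus $\LL^*$
contains no constant, and the last paragraph of the proof of Theorem
\ref{THM1} applies to it.\Ende

\end{document}
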